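\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\HGG}{\Hom(\Gamma,G)}
\newcommand{\HGK}{\Hom(\Gamma,K)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Retracting Baumslag--Solitar representations by matrix powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a maximal compact subgroup of a complex reductive group $G$, and
let $\Gamma=\langle a,b\mid ab^pa\inv=b^q\rangle$ with $\abs p\neq\abs q$.
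We give a short elementary proof of the theorem of Bergeron and Silberman that
$\HGK$ is a strong deformation retract of $\HGG$. The proof does not need
their assumption that $p$ and $q$ are coprime.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group with $r$ generators and let $G$ be a complex reductive
algebraic group. A homomorphism $\Gamma\to G$ amounts to an $r$-tuple in $G$
satisfying the relations of $\Gamma$, so $\HGG$ is an algebraic subset of
$G^r$, which we give its Euclidean topology. The polar decomposition deforms
$G$ onto any maximal compact subgroup $K$, and one may ask whether $\HGG$ can
likewise be deformed onto $\HGK$. The difficulty is that moving the generators
independently of one another will usually break the relations.

The answer is negative in general. It is positive for free groups, where there
is nothing to break (see Florentino--Lawton \cite{FL}), for free abelian groups
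by Pettet--Souto \cite{PS}, and for nilpotent groups by Bergeron \cite{Be}.
Bergeron and Silberman \cite{BS} added to this list the Baumslag--Solitar groups
$$
\mathrm{BS}(p,q)=\langle a,b\mid ab^pa\inv=b^q\rangle
$$
with $p,q$ coprime and $\abs p\neq\abs q$. Their proof, the only earlier one we
know of, combines the retraction onto the Kempf--Ness set, Richardson's theorem
on closed orbits, bundles over manifolds of finite subgroups and a covering
space argument. Here we obtain their theorem, in a somewhat stronger form, from
linear algebra.

\begin{thm}\label{main}
Let $\Gamma=\mathrm{BS}(p,q)$, where $p$ and $q$ are any integers with
$\abs p\neq\abs q$. Let $G$ be a complex reductive algebraic group, connected or
not, and let $K<G$ be a maximal compact subgroup. Then $\HGK$ is a strong
deformation retract of $\HGG$, so the inclusion is a homotopy equivalence.
The deformation can be chosen to commute with conjugation by $K$.
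\end{thm}

Writing a representation $\rho$ as a pair of matrices
$(A,B)=(\rho(a),\rho(b))$, we deform it in three stages, with $t$ running from
$0$ to $1$ in each:
\begin{enumerate}
\item There is a single integer $N\geq1$ such that $B^N$ is always unipotent.
The path $\bigl(A,\,B\,(B^N)^{-t/N}\bigr)$ brings us to the case $B^N=I$.
\item If $B^N=I$, a canonical positive definite matrix $h\in G$ conjugates $B$
into $K$. The path $(h^tAh^{-t},\,h^tBh^{-t})$ brings us to the case $B\in K$.
\item If $B\in K$, then $A^*A$ commutes with $B^p$. The path
$\bigl(A\,(A^*A)^{-t/2},\,B\bigr)$ therefore respects the relation, and it ends
in $\HGK$.
\end{enumerate}
The plan of first making $\rho(b)$ an element of bounded order, and then
applying a fixed point argument of Cartan's type, is taken from \cite{BS}. The
individual tools are classical and are credited where they appear. The
simplification lies in noticing that the paths (1) and (3) preserve the
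relation, so that no homotopy has to be lifted and nothing needs to be known
about the group $\rho(\Gamma)$.

\section{Background on Reductive Groups and Matrix Powers}\label{background}

We use two standard facts about a complex reductive group $G$: it is isomorphic
to a Zariski closed subgroup of some $\SL_n\C$, and every maximal compact
subgroup $K$ is Zariski dense in it, $G$ being the complexification of $K$
(see, for instance, \cite[Chapters 3 and 5]{OV}). Note that $G$ is then closed
in the space $M_n\C$ of all matrices.

After averaging a Hermitian form over $K$ and choosing an orthonormal basis, we
may assume that $K\subset\SU(n)$. Let $g^*$ denote the conjugate transpose of
$g$. The set $G^*$ is Zariski closed and contains $K^*=K$, so it contains $G$;
taking adjoints gives the opposite inclusion. Moreover, $G\cap\SU(n)$ is a
compact subgroup containing $K$. Thus
$$
G^*=G\qquad\text{and}\qquad K=G\cap\SU(n).
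$$

Call a matrix \emph{positive} if it is Hermitian and positive definite. A
positive matrix $g$ has a unique Hermitian logarithm, and a unipotent matrix
$g$ has the nilpotent logarithm $-\sum_{j=1}^{n-1}(I-g)^j/j$. In either case we
set
$$
g^t:=\exp(t\log g),\qquad t\in\R.
$$
On each of these two classes of matrices, $g^t$ is continuous in $(g,t)$ and
compatible with unitary conjugation. Each $g^t$ is a polynomial in $g$, so it
commutes with every matrix that commutes with $g$. The following classical
observation lets us pass from integer exponents to real ones.

\begin{lem}\label{powers}
Let $g$ be unipotent or positive. If a Zariski closed set $Z\subset M_n\C$
contains $g^m$ for all integers $m\geq0$, then it contains $g^t$ for all
$t\in\R$.
\end{lem}

\begin{proof}
Let $F$ be a polynomial vanishing on $Z$. If $g$ is unipotent, then $F(g^t)$ is
a polynomial in $t$ with infinitely many roots, so it is zero. If $g$ is
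positive, diagonalizing it gives $F(g^t)=\sum_{i=1}^d c_i\mu_i^t$ with distinct
$\mu_i>0$. The vanishing at $t=0,\dots,d-1$ is a Vandermonde system, which
forces every $c_i$ to be zero.
\end{proof}

In particular, $G$ contains all real powers of its positive elements. This
gives the \emph{polar decomposition}: for every $g\in G$,
\begin{equation}\label{polar}
\abs g:=(g^*g)^{1/2}\in G\qquad\text{and}\qquad g\abs g\inv\in G\cap\SU(n)=K.
\end{equation}
The matrix $\abs g$ is the only positive element of the coset $Kg$, because
any such element has square $g^*g$.

\section{The Main Theorem}

Let $\Gamma$ be as in Theorem \ref{main}, and realize $K\subset G\subset\SL_n\C$
as in Section \ref{background}. Then
$$
\HGG=\{(A,B)\in G\times G: AB^p=B^qA\}
$$
is Zariski closed in $M_n\C\times M_n\C$. Put
$$
N:=\abs{p^{n!}-q^{n!}},
$$
which is nonzero because $\abs p\neq\abs q$. Our deformation will pass through
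the subspaces
\begin{align*}
\cF&:=\{(A,B)\in\HGG: B^N=I\},\\
\cU&:=\{(A,B)\in\HGG: B\in K\}.
\end{align*}

\subsection{Removing the Unipotent Part}
We begin by shrinking the unipotent factor in the Jordan decomposition of $B$
(compare Pettet--Souto \cite{PS} for commuting tuples).

\begin{prop}\label{one}
The maps $\Phi_t(A,B):=\bigl(A,\,B\,(B^N)^{-t/N}\bigr)$, $0\leq t\leq1$, are
well defined and form a strong deformation retraction of $\HGG$ onto $\cF$.
\end{prop}

The Jordan decomposition is in general discontinuous on $G$. It causes no
trouble here because only finitely many numbers occur as eigenvalues of $B$.
This restriction on the spectrum is well known; for versions of it, see McLaury
\cite{Mc}, Bergeron--Silberman \cite[Lemma 3.3]{BS} and Liriano
\cite[Lemma 2.1]{Li}.

\begin{lem}\label{eigenvalues}
For every $(A,B)\in\HGG$, the matrix $B^N$ is unipotent.
\end{lem}

\begin{proof}
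List the eigenvalues of $B$ with multiplicity as $\lambda_1,\dots,\lambda_n$.
Since $B^p$ and $B^q$ are conjugate, there is a permutation $\sigma$ with
$\lambda_i^p=\lambda_{\sigma(i)}^q$ for all $i$. By induction,
$\lambda_i^{p^k}=\lambda_{\sigma^k(i)}^{q^k}$ for all $k\geq1$. For $k=n!$ the
permutation $\sigma^k$ is trivial, and we get $\lambda_i^N=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
By Lemma \ref{eigenvalues} the matrix $U:=B^N$ is unipotent, so $\Phi_t(A,B)$
is defined and is continuous in $(A,B,t)$. Raising $AB^pA\inv=B^q$ to the
$j$-th power shows that $(A,B^j)\in\HGG$ for every integer $j$. Taking
$j=1+mN$, we see that the Zariski closed set
$$
Z:=\{X\in M_n\C:(A,BX)\in\HGG\}
$$
contains $U^m$ for every integer $m$. By Lemma \ref{powers} it contains
$U^{-t/N}$; that is, $\Phi_t(A,B)\in\HGG$.

The map $\Phi_0$ is the identity. Since $B$ commutes with the real powers of
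$U$, we have $(BU^{-1/N})^N=B^NU\inv=I$, so $\Phi_1$ takes values in $\cF$.
On $\cF$ we have $U=I$, so every $\Phi_t$ fixes $\cF$ pointwise.
\end{proof}

\subsection{Elements of Finite Order}
Next we conjugate $B$ into $K$. A matrix that is both unitary and unipotent is
the identity, so Lemma \ref{eigenvalues} gives $\cU\subset\cF$.

\begin{prop}\label{two}
There is a strong deformation retraction $\Psi_t$ of $\cF$ onto $\cU$.
\end{prop}

All we need is a continuous choice of conjugating element. The lemma below is
a form of Cartan's fixed point theorem, and plays the role of
\cite[Proposition 3.5]{BS}. In place of the distance on a symmetric space we
minimize a sum of squared matrix norms $\norm g^2=\tr(g^*g)$. Convexity then
comes down to one differentiation, as in Kempf--Ness \cite{KN}.

\begin{lem}\label{cartan}
To each $B\in G$ with $B^N=I$ one can assign a positive matrix $h(B)\in G$,
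depending continuously on $B$, such that:
\begin{enumerate}
\item $h(B)\,B\,h(B)\inv\in K$;
\item $h(B)=I$ if $B\in K$;
\item $h(kBk\inv)=k\,h(B)\,k\inv$ for all $k\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the function
$$
f_B\colon G\to\R,\qquad f_B(g)=\sum_{j=0}^{N-1}\norm{gB^j}^2.
$$
It satisfies $f_B(kg)=f_B(g)=f_B(gB)$ for $k\in K$. It attains its minimum,
because $f_B(g)\geq\norm g^2$ and $G$ is closed in $M_n\C$.

Suppose that $g$ and $g'$ are both minimizers. Using \eqref{polar}, write
$g'g\inv=ke^Y$, where $k\in K$, the matrix $Y$ is Hermitian, and $e^{tY}\in G$
for all real $t$. The function $\varphi(t)=f_B(e^{tY}g)$ is minimal at both
$t=0$ and $t=1$, so it is not strictly convex. But
$$
\varphi''(t)=4\sum_{j=0}^{N-1}\norm{Ye^{tY}gB^j}^2
$$
is everywhere positive unless $Y=0$. Hence $g'=kg$. The minimizers thus form a
single coset $Kg$, and we define $h(B)$ to be its unique positive element.

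Since $h(B)B$ is again a minimizer, it lies in $Kh(B)$, which is (1). If
$B\in K$, then $f_B(g)=N\tr(g^*g)\geq Nn=f_B(I)$, by the inequality of
arithmetic and geometric means and $\det(g^*g)=1$. This gives (2). Property (3)
follows from $f_{kBk\inv}(kgk\inv)=f_B(g)$.

For continuity, let $B_i\to B$. The sequence $h(B_i)$ is bounded, since
$$
\norm{h(B_i)}^2\leq f_{B_i}(h(B_i))\leq f_{B_i}(I)\longrightarrow f_B(I).
$$
Any subsequential limit lies in $G$ and is positive semidefinite, hence
positive. It also minimizes $f_B$, as we see by passing to the limit in
$f_{B_i}(h(B_i))\leq f_{B_i}(g)$ for each $g\in G$. It therefore equals $h(B)$,
and so $h(B_i)\to h(B)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
For $(A,B)\in\cF$ and $0\leq t\leq 1$, write $h=h(B)$ and set
$$
\Psi_t(A,B):=(h^tAh^{-t},\,h^tBh^{-t}).
$$
This is continuous in $(A,B,t)$, and it lies in $\cF$ because $h^t\in G$. The
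map $\Psi_0$ is the identity, $\Psi_1$ takes values in $\cU$ by Lemma
\ref{cartan}(1), and every $\Psi_t$ fixes $\cU$ pointwise by Lemma
\ref{cartan}(2).
\end{proof}

\subsection{Removing the Positive Part}
Once $B$ is unitary, we can treat $A$ just as one treats a generator of a free
group \cite{FL}. The computation is the textbook proof that similar unitary
matrices are unitarily similar; see also Florentino--Lawton--Ramras \cite{FLR},
where the same deformation is applied to centralizers.

\begin{prop}\label{three}
The maps $\Theta_t(A,B):=(A\abs A^{-t},\,B)$, $0\leq t\leq1$, form a strong
deformation retraction of $\cU$ onto $\HGK$.
\end{prop}

\begin{proof}
Let $(A,B)\in\cU$. As $B$ is unitary,
$$
B^{-p}(A^*A)B^p=(AB^p)^*(AB^p)=(B^qA)^*(B^qA)=A^*A.
$$
Thus $B^p$ commutes with $A^*A$, and hence with
$\abs A^{-t}=(A^*A)^{-t/2}\in G$. It follows that
$$
A\abs A^{-t}B^p=AB^p\abs A^{-t}=B^qA\abs A^{-t},
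$$
so $\Theta_t(A,B)\in\cU$. The formula is continuous in $(A,B,t)$, the map
$\Theta_0$ is the identity, and $\Theta_1$ takes values in $\HGK$ by
\eqref{polar}. If $A\in K$ then $\abs A=I$, so every $\Theta_t$ fixes $\HGK$
pointwise.
\end{proof}

\subsection{Proof of the Main Theorem}
By Propositions \ref{one}, \ref{two} and \ref{three}, each space in the chain
$$
\HGG\supset\cF\supset\cU\supset\HGK
$$
strongly deformation retracts onto the next. Running $\Phi$, then $\Psi$, then
$\Theta$ gives a strong deformation retraction of $\HGG$ onto $\HGK$. All three
commute with conjugation by $K$, because adjoints and real powers do, and so
does $h$ by Lemma \ref{cartan}(3). This proves Theorem \ref{main}.\qed

\end{document}
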